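# A short proof of dispersive decay for periodic Jacobi operators on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagiv, Kassem and Weinstein proved a weighted $t^{-1/2}$ decay estimate for every periodic Jacobi operator on the half-line. We deduce it in a few lines from the normalization of the orthogonal polynomials and Bernstein's inequality in $L^1$. The proof uses no formula for these polynomials and no band functions. A second short argument gives their unweighted estimates, with rate $t^{-1/3}$ and no extra hypotheses. It also lowers the weight exponent in the first estimate from $1$ to the optimal value $1/6$.

## 1. Results

Let $a_n>0$ and $b_n\in\mathbb R$ have period $q\ge1$. Let $J$ act on $\ell^2(\mathbb N)$, $\mathbb N=\{1,2,\dots\}$, by
$$(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\qquad u_0=0,\quad a_0=a_q .$$
Let $P_{\rm c}$ be the projection onto the continuous subspace of $J$, and put
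$$K_t(n,m)=\langle\delta_n,e^{-itJ}P_{\rm c}\,\delta_m\rangle .$$
With the weighted norms $\|u\|_{\ell^p_\sigma}=\|(n^\sigma u_n)\|_{\ell^p}$, we have
$$\|e^{-itJ}P_{\rm c}\|_{\ell^1_\sigma\to\ell^\infty_{-\sigma}}=\sup_{n,m}\,(nm)^{-\sigma}|K_t(n,m)| .$$
Constants $C,c>0$ depend only on $J$ and may change from line to line.

### Previous work

Sagiv, Kassem and Weinstein [SKW, Theorems 3.1 and 3.2] proved the following. Statement (A) is their main theorem.

* **(A)** For every periodic $J$, $\|e^{-itJ}P_{\rm c}\|_{\ell^1_1\to\ell^\infty_{-1}}\le Ct^{-1/2}$.
* **(B)** If the second and third derivatives of each band function have no common zero, then $\|e^{-itJ}P_{\rm c}\|_{\ell^1\to\ell^\infty}\le Ct^{-1/3}$. If instead $q$ is even and all gaps are open, this norm is at most $Ct^{-1/(q+1)}$.

The same authors later treated the half-line SSH model, which has period two, by a resolvent method that tracks the dependence on the coefficients [KSW].

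On the whole line, Mi and Zhao [MZ] obtained the rate $t^{-\min(1/3,\,1/(q+1))}$ for periodic Schrödinger operators. Damanik, Fillman and Young [DFY] obtained $t^{-1/3}$ by showing that the derivative condition in (B) always holds, and noted that their proof covers Jacobi operators. Black, Damanik, Fillman and Young [BDFY] made this nondegeneracy quantitative.

### Statements

**Theorem 1.** *For every periodic $J$, all $n,m\in\mathbb N$ and all $t>0$,*
$$|K_t(n,m)|\le C\,(n+m)\,t^{-1/2}.$$

Since $n+m\le 2nm$, this gives (A).

**Theorem 2.** *For every periodic $J$, all $n,m\in\mathbb N$ and all $t>0$,*
$$|K_t(n,m)|\le C\,\min(n+m,\,t)^{1/6}\,t^{-1/2}.$$
*In particular,*
$$\|e^{-itJ}P_{\rm c}\|_{\ell^1\to\ell^\infty}\le Ct^{-1/3},\qquad \|e^{-itJ}P_{\rm c}\|_{\ell^1_{1/6}\to\ell^\infty_{-1/6}}\le Ct^{-1/2}.$$

All these bounds are trivial for $t\le1$ because $|K_t|\le1$, so we assume $t\ge1$. Theorem 2 contains both parts of (B), since $1/3\ge 1/(q+1)$ for $q\ge2$.

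### What is new

The proof of (A) in [SKW] diagonalizes the monodromy matrix to compute all the orthogonal polynomials, and then changes variables to the quasimomentum. It studies the derivatives of the band functions separately at open and closed gaps. Finally it applies two oscillatory integral lemmas with cutoffs.

Our proof of Theorem 1 (Section 3) replaces all of this by Bernstein's inequality and the elementary bound for $\int e^{-it\cos\varphi}\,d\varphi$. It uses only two facts about the $n$-th orthogonal polynomial: its degree is $n-1$ and its norm is $1$. Periodicity enters only through the fact that the spectral density is the square root of a rational function.

The proof of Theorem 2 (Section 4) is independent of Section 3, and it does use band functions. Their nondegeneracy is due to [DFY], and we include a proof. The rate $t^{-1/3}$ is what one gets by combining that result with (B). The new points are the weight $1/6$ and a single argument for all types of band edge: normalization makes the amplitudes integrable, and an integrable meromorphic function has no poles.

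We assume no result from the papers above and no Floquet theory.

## 2. The spectral measure

This section is classical; see [T, Chapters 2 and 7]. We include the derivation to keep the paper self-contained.

Consider the recurrence
$$a_{n-1}y_{n-1}+b_ny_n+a_ny_{n+1}=zy_n,\qquad n\ge1. \tag{1}$$
Let $p_n(z)$ be the solution with $p_0=0$ and $p_1=1$. It is a real polynomial of degree $n-1$, and $\delta_n=p_n(J)\delta_1$ by induction. Let $\mu$ be the spectral measure of $\delta_1$ and $\mu_{\rm c}$ its continuous part. The spectral theorem gives
$$K_t(n,m)=\int e^{-itx}p_n(x)p_m(x)\,d\mu_{\rm c}(x),\qquad \int p_n^2\,d\mu_{\rm c}\le\|\delta_n\|^2=1. \tag{2}$$

The shift $(y_n)\mapsto(y_{n+q})$ acts on the two-dimensional space of solutions of (1). In the coordinates $(y_1,a_0y_0)$ its matrix is
$$T(z)=S_q\cdots S_1,\qquad S_n=\frac1{a_n}\begin{pmatrix}z-b_n&-1\\ a_n^2&0\end{pmatrix}.$$
The entries of $T$ are real polynomials, $\det T=1$, and $T_{21}=a_qp_q\not\equiv0$. The trace $\Delta=\operatorname{tr}T$ has degree $q$.

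Let $\operatorname{Im}z>0$. The vector $y=(J-z)^{-1}\delta_1$, extended by $a_0y_0=-1$, solves (1), and
$$y_1=M(z):=\int\frac{d\mu(x)}{x-z}.$$
Up to a factor, $y$ is the only square-summable solution, since $z$ is not an eigenvalue of $J$. Hence $y_{n+q}=\zeta y_n$ for some $\zeta=\zeta(z)$ with $|\zeta|<1$. Thus $(M,-1)$ is an eigenvector of $T$ with eigenvalue $\zeta$, which gives
$$\zeta+\zeta^{-1}=\Delta,\qquad \zeta=T_{22}-T_{21}M. \tag{3}$$

By the second identity, $\zeta$ is analytic in the upper half-plane. By the first, it continues analytically across every real point where $\Delta^2\ne4$, and there $|\operatorname{Im}\zeta|=\frac12\sqrt{\max(4-\Delta^2,0)}$. Apply Stieltjes inversion away from the finitely many zeros of $(4-\Delta^2)T_{21}$. Since $\mu_{\rm c}$ gives no mass to finite sets, we obtain $d\mu_{\rm c}=w\,dx$, where
$$w=\frac{\operatorname{Im}M}{\pi}=-\frac{\operatorname{Im}\zeta}{\pi T_{21}}=\sqrt{\max(R,0)},\qquad R=\frac{4-\Delta^2}{(2\pi T_{21})^2}. \tag{4}$$

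## 3. Proof of Theorem 1

We use two elementary facts.

**Bernstein's inequality in $L^1$** (see [Z, Chapter X]). A trigonometric polynomial $f$ of degree at most $N$, where $N\ge1$, satisfies
$$\|f'\|_{L^1(-\pi,\pi)}\le 2N\,\|f\|_{L^1(-\pi,\pi)}. \tag{5}$$
Here is F. Riesz's proof. The Fejér kernel $F(\varphi)=\sum_{|k|\le N}(1-|k|/N)e^{ik\varphi}$ is nonnegative and has mean $1$. For $|k|\le N$, the $k$-th Fourier coefficient of $-2NF(\varphi)\sin N\varphi$ is $ik$. So $f'$ is the normalized convolution of $f$ with this function, and (5) follows.

**A Fresnel bound.** The function $G(\varphi)=\int_0^\varphi e^{-it\cos s}\,ds$ satisfies
$$|G(\varphi)|\le Ct^{-1/2},\qquad 0\le\varphi\le\pi. \tag{6}$$
Indeed, the points within $t^{-1/2}$ of $0$ or $\pi$ contribute at most $2t^{-1/2}$. On the remaining interval, write the integrand as $(it\sin s)^{-1}\frac{d}{ds}e^{-it\cos s}$ and integrate by parts. There $(t\sin s)^{-1}$ has supremum and total variation $O(t^{-1/2})$.

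**Proof of Theorem 1.** The sign changes of the rational function $R$ cut the line into finitely many intervals. By (2) and (4), it suffices to estimate the contribution of one interval on which $R\ge0$. Such an interval is bounded, because $\mu$ has compact support. After an affine change of variable, which multiplies $t$ by a constant, we may take it to be $(-1,1)$.

The order of $R$ is odd at $\pm1$ and even at interior points. Since $\sqrt R$ is integrable, all these orders are at least $-1$. Hence, on $[-1,1]$, the function $(1-x^2)R$ has no poles and has only zeros of even order. Therefore
$$w(x)=\frac{|Q(x)|\,h(x)}{\sqrt{1-x^2}},$$
where $Q$ is a real polynomial and $h$ is smooth and strictly positive on $[-1,1]$. With $x=\cos\varphi$, the contribution of the interval is
$$\int_0^\pi e^{-it\cos\varphi}g(\varphi)\,d\varphi,\qquad g(\varphi)=\big(h\,|Q|\,p_np_m\big)(\cos\varphi).$$

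Now $f(\varphi)=(Qp_np_m)(\cos\varphi)$ is an even trigonometric polynomial of degree at most $C(n+m)$. Taking norms on $(0,\pi)$, Cauchy–Schwarz and (2) give
$$c\,\|f\|_1\le\|g\|_1=\int_{-1}^1|p_np_m|\,d\mu_{\rm c}\le1.$$
The function $g$ is Lipschitz, and $|g'|\le C(|f|+|f'|)$ except at finitely many points. So (5) gives $\|g'\|_1\le C(n+m)$. Consequently $\|g\|_\infty\le\|g\|_1+\|g'\|_1\le C(n+m)$. Integrating by parts and using (6),
$$\Big|\int_0^\pi G'g\,d\varphi\Big|\le\|G\|_\infty\big(\|g\|_\infty+\|g'\|_1\big)\le C(n+m)\,t^{-1/2}.\qquad\blacksquare$$

This completes the proof of (A).

## 4. Proof of Theorem 2

By (4), it suffices to estimate the contribution to (2) of one *band* $I$, meaning one of the finitely many components of the bounded set $\{x\in\mathbb R:|\Delta(x)|<2\}$.

Since $0<|\zeta|<1$ in the upper half-plane, we can write $\zeta=e^{i\Theta}$ there, with $\Theta$ analytic and $\operatorname{Im}\Theta>0$. By (3), $\Delta=2\cos\Theta$. The function $\Theta$ continues analytically across $I$ and is real on $I$. On the interval $\Lambda=\Theta(I)$ we have $\sin\theta\ne0$, so $\Lambda$ is bounded.

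### The phase

The next lemma is the nondegeneracy result of [DFY], and the use of the Herglotz representation is their idea. The differential equation for $E$ also appears in [BDFY, Section 4]. We use it to treat open and closed gaps together.

**Lemma 3.** *The map $\Theta:I\to\Lambda$ has an inverse $E$, the band function, which extends analytically to a neighbourhood of $\overline\Lambda$. At every point of $\overline\Lambda$ where $E''=0$, we have $E'>0$ and $E'''<0$.*

*Proof.* Herglotz's theorem for analytic self-maps of the upper half-plane gives
$$\Theta(z)=\alpha+\beta z+\int\Big(\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Big)d\nu(\lambda),$$
where $\alpha\in\mathbb R$, $\beta\ge0$, and $\nu$ is a positive measure with $\int(1+\lambda^2)^{-1}d\nu<\infty$. We have $\nu(I)=0$ because $\Theta$ is real on $I$. We have $\nu\neq0$ because $2\cos\Theta$ is a nonconstant polynomial. Hence, on the bounded interval $I$,
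$$\Theta'(x)=\beta+\int\frac{d\nu(\lambda)}{(\lambda-x)^2}\ge c,\qquad \Theta'''(x)=6\int\frac{d\nu(\lambda)}{(\lambda-x)^4}\ge c .$$
So the inverse $E$ exists, $0<E'\le 1/c$, and the chain rule gives
$$3(E'')^2-E'E'''=\Theta'''(E)\,(E')^5\ge c\,(E')^5. \tag{7}$$

Differentiating $\Delta(E)=2\cos\theta$ and squaring gives $(E')^2=V(E)$, where $V=(4-\Delta^2)/(\Delta')^2$. Thus the rational function $V$ is bounded on $I$, and hence analytic near $\overline I$. Moreover,
$$E''=\tfrac12V'(E).$$
The pair $(E,E')=(E,\sqrt{V(E)})$ has limits at both ends of $\Lambda$. Therefore $E$ continues analytically past both ends as a solution of this equation, and (7) holds on $\overline\Lambda$.

Suppose $E''=0$ at a point of $\overline\Lambda$. If also $E'=0$ there, uniqueness for the differential equation would make $E$ constant. So $E'>0$, and (7) gives $E'''<0$. ∎

### The amplitudes

**Lemma 4.** *The contribution of $I$ to $K_t(n,m)$ is a sum of four integrals*
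$$\int_\Lambda e^{i(k\theta-tE(\theta))}A(\theta)\,d\theta,\qquad |k|\le n+m. \tag{8}$$
*The amplitudes $A$ are analytic near $\overline\Lambda$ and belong to a finite set independent of $n$, $m$ and $t$.*

*Proof.* Substitute $x=E(\theta)$, and regard $p_n$ as a function of $\theta$. By (4),
$$d\mu_{\rm c}=W\,d\theta,\qquad W=-\frac{E'\sin\theta}{\pi\,T_{21}(E)}.$$
The Cayley–Hamilton theorem for $T$ gives $p_{n+2q}+p_n=2\cos\theta\;p_{n+q}$. Hence, for $1\le r\le q$ and $s\ge0$,
$$p_{r+sq}=\operatorname{Im}\big(\gamma_re^{is\theta}\big),\qquad \gamma_r=\frac{p_{r+q}-e^{-i\theta}p_r}{\sin\theta},$$
because both sides satisfy the same recurrence in $s$ and agree at $s=0,1$. For $n=r+sq$ and $m=r'+s'q$, it follows that
$$p_np_m=\tfrac12\operatorname{Re}\Big(\gamma_r\overline{\gamma_{r'}}\,e^{i(s-s')\theta}-\gamma_r\gamma_{r'}\,e^{i(s+s')\theta}\Big). \tag{9}$$
This gives (8), with amplitudes $\frac14\gamma_r\overline{\gamma_{r'}}W$, $-\frac14\gamma_r\gamma_{r'}W$ and their complex conjugates. Each is a rational expression in $E$, $E'$ and $e^{i\theta}$, and so is meromorphic near $\overline\Lambda$.

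Since $e^{2i\theta}\ne1$ on $\Lambda$, formula (9) shows that $\frac1N\sum_{s=0}^{N-1}p_{r+sq}^2\to\frac12|\gamma_r|^2$ pointwise. Fatou's lemma and (2) then give
$$\int_\Lambda|\gamma_r|^2\,W\,d\theta\le2 .$$
By Cauchy–Schwarz, every amplitude is integrable on $\Lambda$. It therefore has no pole on $\overline\Lambda$. ∎

### The estimate

We use van der Corput's lemma [S, Chapter VIII, §1.2]. If $\phi$ is real and smooth on a compact interval $L$, and $|\phi^{(j)}|\ge\tau>0$ on $L$ for some $j\ge2$, then for smooth $A$,
$$\Big|\int_L e^{i\phi}A\,d\theta\Big|\le C_j\,\tau^{-1/j}\big(\|A\|_{L^\infty(L)}+\|A'\|_{L^1(L)}\big).$$

By Lemma 3 and compactness, we can cut $\overline\Lambda$ into finitely many intervals, on each of which one of the following holds:

1. $|E''|\ge c$;
2. $|E'''|\ge c$ and $E'\ge c$.

Take $\phi=k\theta-tE(\theta)$, whose second and third derivatives do not depend on $k$. Intervals of the first kind contribute $O(t^{-1/2})$ to (8), and those of the second kind contribute $O(t^{-1/3})$. Summing over the bands,
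$$|K_t(n,m)|\le Ct^{-1/3}\qquad\text{for all } n,m.$$
This proves the theorem when $n+m\ge ct/2$, where $c$ is chosen to work for all bands.

If $n+m\le ct/2$, then on intervals of the second kind we have $|\phi'|\ge ct/2$ and $|\phi''|\le Ct$. One integration by parts bounds the contribution of such an interval by
$$2\sup|A/\phi'|+\int|(A/\phi')'|\,d\theta\le C/t.$$
So $|K_t(n,m)|\le Ct^{-1/2}$ in this case, which completes the proof. ∎

## 5. Remarks

**The rate $t^{-1/2}$ is optimal.** Take $q=2$, $a_n=1$, $b_1=1$ and $b_2=-1$. Then $\Delta=x^2-3$ and $T_{21}=x-1$, so (4) gives $w(x)\sim c\,(x-1)^{-1/2}$ as $x\downarrow1$. Thus $w\notin L^2$. By Plancherel's theorem, its Fourier transform $K_t(1,1)$ is not $O(t^{-1/2-\varepsilon})$ for any $\varepsilon>0$.

In this example $T_{21}$ vanishes at a band edge. The argument in [SKW, Section 4.1] takes $T_{21}$ to be nonzero on the closed bands. The proofs above cover this case without modification.

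**The rate $t^{-1/3}$ and the weight $1/6$ are optimal.** For $a_n=1$ and $b_n=0$,
$$|K_t(n,1)|=\Big|\frac2\pi\int_0^\pi e^{-2it\cos\theta}\sin n\theta\,\sin\theta\,d\theta\Big|=\frac nt\,|\mathcal J_n(2t)|,$$
where $\mathcal J_n$ is the Bessel function. Cauchy's asymptotic formula $\mathcal J_n(n)\sim c\,n^{-1/3}$ [W, §8.2] shows that $|K_t(n,1)|$ has order $t^{-1/3}$ when $t=n/2$. So the unweighted rate cannot be improved, and a bound $Ct^{-1/2}$ from $\ell^1_\sigma$ to $\ell^\infty_{-\sigma}$ forces $\sigma\ge1/6$.

**Beyond periodic coefficients.** Section 3 proves the bound of Theorem 1 for every bounded Jacobi operator with $d\mu_{\rm c}=\sqrt{\max(R,0)}\,dx$ for some real rational function $R$.
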